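# Explosive synchronization in FitzHugh–Nagumo networks: a proof of hysteresis and a criterion on the topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that FitzHugh–Nagumo oscillators on scale-free networks can synchronize explosively when their frequencies increase with degree [Chen *et al.*, Chaos **23**, 033124 (2013)]. Here we prove that such hysteresis occurs for weakly coupled, weakly noisy relaxation oscillators at a small distance $b$ from the excitability threshold. On networks of large but fixed mean degree, an incoherent state and a synchronized state coexist, and both survive for times exponential in the network size. The ends of the coexistence window can differ by a factor of order $1/(b\ln^2 b)$. The topological requirement is that every subnetwork be sparser than the whole, and we obtain the sharp locking threshold as a maximum over subnetworks. The result covers scale-free networks with exponent $\gamma\ge3$ and any finite cutoff, as well as Erdős–Rényi networks. Neither degree heterogeneity nor a positive degree–frequency correlation is needed. A rich club of hubs, on the other hand, prevents locking.

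## I. Introduction

Populations of neurons, heart cells and chemical oscillators can settle into a common rhythm, and their network of interactions affects how this happens [1]. The onset is often gradual. It can also be explosive, meaning of first order and hysteretic, as was found for Kuramoto oscillators whose frequencies equal their degrees [2].

Chen *et al.* [3] observed the same effect in simulations of FitzHugh–Nagumo (FHN) oscillators on Barabási–Albert (BA) networks. It disappeared for narrow frequency distributions, on Erdős–Rényi (ER) networks, without a positive degree–frequency correlation, and under assortative rewiring. Later theory has mostly concerned sinusoidal coupling. Stars have been solved [4]. In the annealed approximation, degree-correlated Kuramoto oscillators show hysteresis for degree exponents $2<\gamma<3$, but none for $\gamma\ge3$ or on ER networks [5]. Type-I neurons, which reduce to that model, behave like it in simulations with $\gamma<3$ [6]. Hysteresis has also been simulated in other neuron models [7]. Călugăru *et al.* [8] found it for strongly and globally coupled relaxation oscillators, in experiments and in FHN simulations, and attributed it to time-scale separation. To our knowledge, it has not been proved for a complex network of FHN oscillators.

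In this paper we give such a proof, without an annealed approximation, and identify the property of the network that decides locking. Near the excitability threshold the phase coupling function is a narrow, one-sided spike. A tight cluster feels the height of the spike, while the incoherent state feels only its area. The two stability thresholds therefore separate. The proof is asymptotic and does not cover the parameter values simulated in Ref. [3].

Several ingredients have earlier sources. The discontinuous coupling function of relaxation oscillators is due to Izhikevich [9] and reflects fast threshold modulation [10]. Our subset condition is a network analogue of the stability condition for rank-based diffusions [11], and its proof uses the Lovász extension [12]. The analysis of incoherence follows Strogatz and Mirollo [13]. Exponentially long times on graphs were treated for the Kuramoto model by Coppini [14]. Ko and Ermentrout [15] found bistability of phase oscillators caused by unequal coupling strengths.

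## II. Model

We study $N$ oscillators obeying

$$
\begin{aligned}
\varepsilon\dot x_i&=x_i-\tfrac13x_i^3-y_i+C\sum_jA_{ij}(x_j-x_i),\\
\dot y_i&=x_i+a-\delta\nu_i+\sqrt{2D}\,\dot B_i .
\end{aligned}\tag{1}
$$

The $B_i$ are independent Brownian motions, $A$ is the symmetric adjacency matrix, and $k_i=\sum_jA_{ij}$. We put $b=1-a>0$ and $\Lambda=\ln(1/b)$. Up to a renaming of $a$ and $\delta$, the correlation of Ref. [3] is $\nu_i=k_i/d$, where $d$ is a degree scale. (That paper prints the cubic as $x-x^3$, but its threshold $|a|=1$ belongs to the form above.)

**Networks.** A *profile* consists of a symmetric function $\kappa\ge0$ on $[0,1]^2$ and a function $\nu$ on $[0,1]$. Both are $C^2$, and $\nu'$ is nowhere zero. The scaled degree is $w(s)=\int\kappa(s,s')ds'$. Angle brackets denote averages over $s$ or over nodes.

Let $s_i=i/N$ and $\kappa_{ij}=\kappa(s_i,s_j)$. A network is *$\lambda$-close* to the profile if, for some numbering of its nodes and all node sets $S,R$,

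$$
\Big|\sum_{i\in S,\,j\in R}\Big(\frac{A_{ij}}d-\frac{\kappa_{ij}}N\Big)\Big|\le\lambda N,\qquad \sum_i|\nu_i-\nu(s_i)|\le\lambda N. \tag{2}
$$

We show below that standard random networks satisfy (2) with $d$ independent of $N$.

For $S\subset[0,1]$ of measure $|S|$, let $e(S)=\frac12\iint_{S\times S}\kappa$ count its internal links. Its link deficit and frequency excess are

$$
\Delta(S)=\tfrac12\langle w\rangle|S|-e(S),\qquad \Xi(S)=\int_S(\nu-\langle\nu\rangle)\,ds. \tag{3}
$$

The profile is *strictly balanced* if $\Delta(S)\ge\mu_0|S|(1-|S|)$ for some $\mu_0>0$ and all $S$. This says that every subnetwork has fewer links per node than the whole. In that case

$$
J_b=\sup_{0<|S|<1}\frac{\Xi(S)}{\Delta(S)} \tag{4}
$$

is positive and finite.

**Phases.** For $0<a<1$ and small $\varepsilon$, an isolated unit has a hyperbolic attracting cycle $x(t)$ of period $T$. As $\varepsilon\to0$ it tends to a singular cycle [16]. That cycle follows $(1-x^2)\dot x=x+a$ for $1<|x|<2$, jumps from $-1$ to $2$ at $t=0$, and jumps from $1$ to $-2$ at $t=T_+$.

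Let $\Theta(x,y)$ be the asymptotic phase in units of time, and let $Q(t)=\partial_y\Theta$ on the cycle. The adjoint equation gives $\partial_x\Theta=\varepsilon\dot Q$ and

$$
\varepsilon\ddot Q+(1-x^2)\dot Q+Q=0,\qquad \varepsilon\dot Q\dot x+Q(x+a)=1. \tag{5}
$$

An overbar denotes the average over one period. We will see that $\overline Q<0$ for small $b$ and $\varepsilon$.

Weak coupling means that $C,\delta,D$ tend to zero in fixed proportion on a given network, with all units started on the cycle. Put $\theta_i=[\Theta(x_i,y_i)-t]/T \bmod 1$ and $\tau=\delta|\overline Q|t/T$. We use the standard phase reduction, which follows from Itô's formula and the averaging principle [17]. On bounded intervals of $\tau$, and up to a common rotation, the phases converge in law to the solution of

$$
d\theta_i=\Big[\nu_i+\frac Jd\sum_jA_{ij}G(\theta_j-\theta_i)\Big]d\tau+\sqrt{2\mathcal D}\,dB_i, \tag{6}
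$$

where

$$
G(\chi)=\frac{bT}3\,\overline{\dot Q(t)[x(t+T\chi)-x(t)]},\qquad
J=\frac{3Cd}{bT\delta|\overline Q|},\qquad
\mathcal D=\frac{D\,\overline{Q^2}}{T\delta|\overline Q|}. \tag{7}
$$

The order parameter is $r=|\langle e^{2\pi i\theta}\rangle|$. We call the network *$\zeta$-locked* if at least $(1-\zeta)N$ phases lie in an arc of length $\zeta b$. For small $b$ this implies $r\ge1-3\zeta$.

## III. Results

The synchronization diagram is described by the following statement about Eq. (6).

**Theorem.** *Fix a profile and a small $\zeta>0$. There are $c_0>0$, depending only on the profile, and $\zeta'>0$ with the following property. Take $b$ small enough, any $0<\mathcal D\le b^2$, and then $\varepsilon$ small enough. There are $\lambda,c>0$ such that, for every $\lambda$-close network with $N$ large and every $0\le J\le1/b$, each statement below holds with probability at least $1-e^{-cN}$.*

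*(i) If $J\le J_f:=c_0/[b\Lambda\ln(1/\mathcal D)]$ and the initial phases are independent and uniform, then $r\le\zeta$ for all $\tau\le e^{cN}$.*

*(ii) If the profile is strictly balanced, $J\ge(1+\zeta)J_b$ and the initial phases are equal, then the network is $\zeta$-locked for all $\tau\le e^{cN}$.*

*(iii) If $\Xi(S)-J\Delta(S)\ge\zeta(1+J)$ for some $S$, then from any initial state the network fails to be $\zeta'$-locked at some time $\tau\le1$.*

*Statements (i) and (ii) remain true when $J$ is swept through the stated ranges in small enough steps, each held long enough. The step and the holding time do not depend on $N$.*

For each $N$ these statements concern a finite time, and $\zeta$ is arbitrary. They therefore hold for Eq. (1) once the coupling is weak enough.

On a strictly balanced network, a forward sweep thus has $r\approx0$ on the whole window $(1+\zeta)J_b\le J\le J_f$. A backward sweep from synchrony has $r\approx1$ on the same window. For $\mathcal D=b^2$ the ratio $J_f/J_b$ is of order $1/(b\Lambda^2)$ and diverges as $b\to0$. By (iii), $J_b$ is the sharp threshold for locking.

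In the original variables, Lemma 1 below gives

$$
C_b\simeq\frac23J_b\,\frac\delta d\,b\Lambda,\qquad
C_f\simeq\frac{2c_0}{3\ln(1/\mathcal D)}\,\frac\delta d,\qquad
\mathcal D\simeq\frac D{6\delta b\Lambda}. \tag{8}
$$

The hypothesis $\mathcal D\le b^2$ asks that the frequency width $\delta$ exceed a multiple of the noise intensity. A threshold in $\delta$ was also observed in Ref. [3].

In the proofs, $K$ and $c$ denote positive constants that do not depend on $N$.

### The coupling function

Let $\varphi(u)=0$ for $u<0$. For $u\ge0$, let $\varphi(u)=1/(1+v)$, where $v\ge0$ solves $3u=2[v-\ln(1+v)]$. On $[0,\infty)$ this function decreases continuously from 1 to 0.

**Lemma 1.** *For fixed $b$ and $\varepsilon\to0$, $G$ stays uniformly bounded and converges in $L^1$ to a piecewise continuous function $G_*$. As $b\to0$ afterwards, $T\to3$, $\chi_+:=T_+/T\to1/6$, $\overline Q\simeq-2\Lambda/3$ and $\overline{Q^2}\simeq1/(3b)$. Moreover,*

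$$
G_*(\chi)=\varphi\Big(\frac\chi b\Big)-\varphi\Big(\frac{\chi-\chi_+}b\Big)+o(1),\qquad \|G_*\|_1=O(b\Lambda), \tag{9}
$$

*where the error is uniform over $0<\chi<1$, jump points excepted.*

*Proof.* We first show that $M=\max|Q|$ stays bounded as $\varepsilon\to0$. Suppose that $x^2-1\ge m>0$ on a time interval of fixed length. Then $|\dot Q|\le2M/m$ at the start of the interval. Otherwise (5) would make $|\dot Q|$ grow at rate at least $m/2\varepsilon$, and $|Q|$ would exceed $M$.

At a time $t_1$ where $|Q|=M$, Eq. (5) gives $M=1/|x+a|$. If $M\to\infty$, then $t_1$ lies in the middle of a jump. From there until $|x|=3/2$, the quantity $|\varepsilon\dot x|$ is bounded below, so $|\dot Q|\le KM$ by (5). Beyond that point the previous bound applies. Hence $|\dot Q|\le KM$ on $[t_1,t_1+h]$, with $K$ independent of the small fixed number $h$. At time $t_1+h$ we have $\varepsilon\dot x\to0$ and $|x+a|\ge1/2$, so (5) gives $|Q|\le2+o(M)$. Thus $M\le2+o(M)+KhM$, a contradiction.

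So $Q$ is bounded. Inside the slow branches $\dot Q$ is bounded as well, and (5) yields $Q\to1/(x+a)$.

Next let $P=\varepsilon\overline{\dot Q\dot x}$ and $q=\overline{Q(x+a)}$, so that $P=1-q$. Multiply the first equation of (5) by $x$, multiply the equation for $\varepsilon\dot x$ by $\dot Q$, and average both:

$$
\overline{\dot Q(x-x^3)}=P-\overline{Qx},\qquad \overline{\dot Q(x-x^3/3)}=P-q .
$$

Eliminating the cubic term gives $\overline{\dot Qx}=1-2q-a\overline Q/2$. After an integration by parts,

$$
G(\chi)=\frac{bT}3\Big(2q-1+\frac a2\overline Q\Big)-\frac b3\oint Q(t-T\chi)\,dx(t). \tag{10}
$$

The cycle has one maximum and one minimum of $x$, so the measures $dx$ have bounded variation and converge weakly. Since $Q$ converges boundedly almost everywhere, $G$ is bounded and converges in $L^1$. The limit is (10) on the singular cycle, with $Q=1/(x+a)$ and $q=1$.

On the two branches $x=\pm z$ we have $dt=(z^2-1)|dz|/(z\pm a)$. Integration gives $T_+\to1/2$, $T-T_+\to5/2$, the stated averages, and $\overline{|Q|}=O(\Lambda)$. The bound on $\|G_*\|_1$ follows.

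On the left branch put $z=1+bv$. Then $bQ=-1/(1+v)$, and the time remaining before the jump is $b\int_0^v v'(2+bv')\,dv'/(1+v')$. By monotonicity, $-bQ(-T\chi)=\varphi(\chi/b)+o(1)$ uniformly. The two jumps of $x$, of sizes $\pm3$, therefore give the two terms in (9). The slow parts of $dx$ contribute $o(1)$. Indeed, $b|Q|\le1$ is $o(1)$ outside an interval of length $o(1)$, and during a time $h$ the slow motion moves $x$ by at most $\sqrt{2h}$. ∎

Within a tight cluster, each link thus delivers one unit of pull to whichever of its ends lags. A group that moves to the front can use only its internal links. It outruns the whole cluster when $\Xi(S)>J\Delta(S)$, which explains Eq. (4).

### Two estimates

**Lemma 2.** *Let $V_1,\dots,V_p$ be Itô processes whose quadratic variations grow at rate at most $K/N$. Suppose that, while $V_j\le4v_j$ for all $j$, every $V_j$ exceeding $v_j$ has drift at most $-c_1<0$. Suppose also that initially $V_j\le3v_j$. Then, with probability at least $1-e^{-cN}$, all $V_j$ stay below $4v_j$ up to time $e^{cN}$, and below $2v_j$ after a time independent of $N$.*

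*Proof.* Drop the index $j$, and let $\mathcal M$ be the martingale part of $V$. For a fixed $\tau_0$, the exponential martingale inequality gives $|\mathcal M(\tau)-\mathcal M(\tau_0)|\le c_1(\tau-\tau_0)/2+v/8$ for all $\tau\ge\tau_0$, except with probability $2e^{-c_1vN/8K}$. A union bound over $\tau_0$ in a grid of mesh $v/4c_1$ gives

$$
\mathcal M(\tau)-\mathcal M(\tau')\le\tfrac12c_1(\tau-\tau')+\tfrac12v\qquad(\tau'\le\tau\le e^{cN}). \tag{11}
$$

Take for $\tau'$ the last time before $\tau$ at which $V\le v$, or zero if there is none. Until the first exit we obtain $V(\tau)\le\max\{v,V(0)-c_1\tau/2\}+v/2$. Hence no exit occurs. ∎

The next lemma lets us compute with the drifts

$$
f_i=\nu(s_i)+\frac JN\sum_j\kappa_{ij}G(\theta_j-\theta_i).
$$

We write $f_i^*$ for the same expression with $G_*$ in place of $G$.

**Lemma 3.** *Let $V$ have a Lipschitz gradient with $|\partial V/\partial\theta_i|\le K/N$.*

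*(a) Replacing the drifts in (6) by $f_i$ changes the drift of $V$ by $O(\lambda)$.*

*(b) Suppose $K$ does not depend on $\varepsilon$. Then there is a function $Y$, with partial derivatives $O(1/N)$, such that the drift of $V+Y$ is at most the drift of $V$ computed with $f_i^*$, plus an error. This error and $\sup|Y|$ are arbitrarily small once $\varepsilon$, and then $\lambda$ and $1/N$, are small.*

*Proof.* By (2), the bilinear form of $A_{ij}/d-\kappa_{ij}/N$ is $O(\lambda N)$ on bounded vectors. Expanding the smooth function $G$ in its Fourier series proves (a).

For (b), choose a continuous $E\ge|G-G_*|$ with $\int E\to0$ as $\varepsilon\to0$. Passing from $f_i$ to $f_i^*$ costs at most $K_1N^{-2}\sum_{ij}E(\theta_j-\theta_i)$, with $K_1$ independent of $\varepsilon$. Let $\psi$ be the periodic solution of $2\mathcal D\psi''=\int E-E$ with zero mean. Then $\psi$ and $\psi'$ tend to zero uniformly.

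Put $Y=K_1N^{-2}\sum_{ij}\psi(\theta_j-\theta_i)$. The second-order term in its drift cancels the cost above, up to $K_1\int E+O(1/N)$. The first-order term tends to zero, because the mean absolute drift in (6) is bounded uniformly in $\varepsilon$. ∎

### The incoherent branch

We now prove (i). Let $\mathcal H$ be the dual of the Sobolev space $H^1[0,1]$. Point masses $\delta_s$ are uniformly bounded in $\mathcal H$, and $C^1$ functions act on it as bounded multipliers. The integral operator $\mathcal K$ with kernel $\kappa$ maps $\mathcal H$ boundedly into $C^1$, so it is compact on $\mathcal H$.

Define $u_n=N^{-1}\sum_j e^{2\pi in\theta_j}\delta_{s_j}$, and let $\hat G_n$ be the Fourier coefficients of $G$. Since $u_0=ds+O(1/N)$, the drift of $u_n$ under the $f_j$ is

$$
\begin{gathered}
M_nu_n+2\pi inJ\sum_{p\ne0,n}\hat G_p\,(\mathcal Ku_p)\,u_{n-p}+O(|n|/N),\\
M_n=2\pi in(\omega+J\hat G_n\mathcal K)-4\pi^2n^2\mathcal D,\qquad \omega=\nu+J\hat G_0w .
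\end{gathered}\tag{12}
$$

By Lemma 1, $J|\hat G_n|\le Kc_0/\ln(1/\mathcal D)$ for all $n$, where $K$ is absolute. Thus $|\omega'|\ge\frac12\min|\nu'|$ for small $c_0$. It follows that $\int ds/|\omega(s)-z|\le K\ln(1/\mathcal D)$ whenever $|\operatorname{Im}z|\ge2\pi\mathcal D$, with $K$ depending only on the profile.

Suppose that $M_n$, $n\ne0$, has spectrum in the closed right half-plane. By the Fredholm alternative, there are such a $z$ and a continuous $g\ne0$ with

$$
g=-J\hat G_n\,\mathcal K\big[g/(\omega-z)\big].
$$

Then $\sup|g|\le Kc_0\sup|g|$, which is impossible for small $c_0$. So the spectrum of every $M_n$ lies in the open left half-plane.

For $|n|\ge n_0$, with $n_0$ large, the term $-4\pi^2n^2\mathcal D$ dominates $M_n$, and we let $\|\cdot\|_n$ be the norm of $\mathcal H$. For the finitely many other $n$, we use the equivalent norm $\|u\|_n^2=\int_0^\infty\|e^{tM_n}u\|^2dt$. In all cases $\operatorname{Re}(u,M_nu)_n\le-cn^2\|u\|^2$. Set

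$$
V=\sum_{n\ne0}n^{-4}\|u_n\|_n^2,\qquad \mathcal E=\sum_{n\ne0}n^{-2}\|u_n\|^2\ge cV .
$$

The linear terms contribute at most $-c\mathcal E$ to the drift of $V$, and the Itô correction is $O(1/N)$. For the nonlinear terms use $n^{-2}\le4p^2(n-p)^{-2}$ and the Cauchy–Schwarz inequality. They contribute at most

$$
K\Big(\sum_{p\ne0}p^2|\hat G_p|\,\|u_p\|\Big)\mathcal E^{1/2}V^{1/2}\le KV^{1/2}\mathcal E ,
$$

because $G$ is smooth. By Lemma 3(a), the true drift of $V$ is therefore at most $-cV+O(\lambda+1/N)$ when $V$ is small.

Now $r^2\le KV$, so Lemma 2 with a small $v$ proves (i). Its initial condition holds because independent uniform phases give $V$ a mean of order $1/N$. Each phase affects $V$ by $O(1/N)$, so McDiarmid's inequality bounds the exceptional probability. ∎

The bound $J_f$ is optimal up to the factor $\ln(1/\mathcal D)$ when $\nu=w$ and $\kappa=w(s)w(s')/\langle w\rangle$. Indeed, (10) gives $\hat G_0\simeq-b\Lambda/3$, so $\omega$ vanishes identically at a coupling $J\simeq3/(b\Lambda)$, that is, $C\simeq2\delta/d$. As $b\to0$, $Q/\Lambda$ tends weakly to a point mass $-2$ at $t=0$. Hence

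$$
\hat G_n/(b\Lambda)\to\tfrac23\big(1-e^{-i\pi n/3}\big)+\epsilon_n,
$$

where $\epsilon_n\to0$ by the Riemann–Lebesgue lemma. For a large fixed $n\equiv5 \pmod 6$ the imaginary part is negative. Since $\mathcal Kw$ is a positive multiple of $w$, $M_n$ then has an unstable eigenvalue.

### The synchronized branch

We next prove (ii). One Lyapunov function will keep the cluster tight. A second will show that escaped oscillators are recaptured after travelling round the circle.

**Step 1: constants.** Let $\Omega=\langle\nu\rangle/J+\langle w\rangle/2$. By (4), there is $\mu\in(0,1)$, depending only on $\zeta$ and the profile, such that

$$
\Gamma(S):=\int_S\Big(\frac\nu J-\Omega\Big)ds+e(S)=\frac{\Xi(S)}J-\Delta(S)\le-\mu|S|(1-|S|). \tag{13}
$$

Shrinking $S$, or its complement, to a point gives $\mu\le\Omega-\nu(s)/J\le w(s)-\mu$.

Choose $\rho\le1/2$ and $L\ge2\rho$ with $\|\kappa\|_\infty[1-\varphi(2\rho)]\le\mu/8$ and $\|\kappa\|_\infty\varphi(L)\le\mu/8$. Put $\alpha=\mu\rho/(128L)$. The equation

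$$
w(s)\varphi(\ell_s)=\Omega-\nu(s)/J
$$

then defines $\ell_s\in[2\rho,L]$.

Measure phase in units of $b$ and time in units of $b/J$. The circle has length $1/b$, the drifts become $F_i=f_i^*/J$, and the diffusion constant is $\hat D=\mathcal D/(Jb)\le b/J_b$. Let $\xi_i$ be the position of node $i$ relative to a moving reference point $\vartheta$, which starts at the common initial phase.

Fix a smooth function $\Psi$ that equals $\xi^2/2$ for $|\xi|\le\rho$, is at least $\rho^2/2$ elsewhere, and is constant for $|\xi|\ge2\rho$. Define

$$
V_1=\langle\Psi(\xi_i)\rangle,\qquad g_i=\Psi'(\xi_i),\qquad \dot\vartheta=\Omega+\frac\alpha2\tanh\frac{\langle g\rangle}b .
$$

We choose a small $v_1$, and after it a small $b$. Throughout we assume $V_1\le5v_1$. Then all but an arbitrarily small fraction of the $\xi_i$ are arbitrarily near zero. In particular, the network is $\zeta$-locked.

**Step 2: recapture.** Consider a node of type $s=s_i$ with $|\xi_i|\ge\rho/4$. Write $\xi_i=-u \bmod 1/b$ with $0<u<1/b$. By (9) and the uniform continuity of $\varphi$ on $[0,\infty)$,

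$$
\begin{aligned}
F_i-\dot\vartheta&\le w(s)[\varphi(u)-\varphi(\ell_s)]+\alpha&&\text{for all such }u,\\
F_i-\dot\vartheta&\ge w(s)[\varphi(u)-\varphi(\ell_s)]-\alpha&&\text{for }u\le L .
\end{aligned}\tag{14}
$$

The points $0$ and $-\ell_s$ divide the circle into two arcs, of lengths $z_-=\ell_s$ and $z_+=1/b-\ell_s$. On either arc let $z$ be the distance from $0$. By (14), for $z\ge\rho/4$ the drift of $z$ is at most $\alpha$. It is at most $-\mu/2$ if, in addition, $z\le\rho$ or $z_\pm-z\ge L$.

Set

$$
k=\frac{\mu}{4\hat D},\qquad k'=\frac{2\alpha}{\hat D},\qquad p(z)=e^{k\max(z-\rho/4,\,0)}-1,\qquad Z=\int_0^\rho p\,dz .
$$

Then $k\ge c/b$ and $k'L=k\rho/16$. Define $\Phi_s$ on each arc by $\Phi_s(0)=0$ and

$$
\frac{d\Phi_s}{dz}=\min\Big\{p(z),\ A_\pm\sinh\big[k'\min(z_\pm-z,L)\big]\Big\}. \tag{15}
$$

The constants $A_\pm$ are fixed by $\Phi_s(z_\pm)=Z$. This is possible because the integral of (15) increases continuously with $A_\pm$, from zero to a value above $Z$. The resulting function on the circle has a Lipschitz derivative.

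For small $b$ we have $Z\ge e^{k\rho/2}$ and

$$
A_\pm\ge bZe^{-k\rho/16}\ge e^{3k\rho/8}.
$$

The first entry of the minimum in (15) is active on an initial interval of each arc. By the last bound this interval contains $[0,\rho/2]$, and by the choice of $Z$ it lies within $[0,\rho]$. In particular, $\Phi_s\ge e^{k\rho/5}$ for $z\ge\rho/2$.

The drift of $\Phi_s(\xi_i)$ vanishes for $z<\rho/4$. Elsewhere there are three cases.

- Where the first entry is active, the drift is at most $-\frac\mu2p+\frac\mu4(p+1)\le-\frac\mu4\Phi_s+\frac\mu4$.
- Where the second is active and $h=z_\pm-z<L$, it is at most $\alpha A_\pm(\sinh k'h-2\cosh k'h)\le-\alpha A_\pm$.
- Where the second is active and $h\ge L$, it is at most $-\frac\mu2A_\pm\sinh k'L\le-\alpha A_\pm$.

Put $V_2=\langle\Phi_{s_i}(\xi_i)\rangle$ and $\beta=\alpha be^{-k\rho/16}$. Since $\Phi_s\le Z$, we obtain

$$
\text{drift of }V_2\le-\beta V_2+\mu/4. \tag{16}
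$$

Take $v_2=\mu/\beta$. If $V_2\le5v_2$, the fraction $\eta$ of nodes outside the core $|\xi|\le\rho$ is at most $5v_2e^{-k\rho/5}$. This tends to zero as $b\to0$.

**Step 3: cohesion.** Assume also that $V_2\le5v_2$. In $F_i$ replace $G_*(\theta_j-\theta_i)$ by $1$, $\frac12$ or $0$, according as $g_j$ is greater than, equal to or less than $g_i$. Call the result $\tilde F_i$, and put $R_i=F_i-\tilde F_i$.

By (9) and the choice of $\rho$, we have $|R_i|\le\mu/4$ in the core. The $R_i$ are bounded everywhere, and $\langle|R|\rangle\le\alpha/4$ if $v_1$ and $b$ are small. These bounds can fail only on a null set of times, when some pair sits at a jump of $G_*$. Therefore

$$
\langle gR\rangle\le\frac\mu4\big\langle|g-\langle g\rangle|\big\rangle+\frac\alpha4|\langle g\rangle|+O(\eta).
$$

In $\langle g\tilde F\rangle$, each pair $\{i,j\}$ contributes $\kappa_{ij}\min(g_i,g_j)/N^2$. Decompose $g$ into its level sets, and use $\Gamma([0,1])=0$ together with (13). Up to $O(1/N)$,

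$$
\big\langle g(\tilde F-\Omega)\big\rangle=\int\Gamma(\{g>q\})\,dq\le-\frac{\mu}{2N^2}\sum_{ij}|g_i-g_j|\le-\frac\mu2\big\langle|g-\langle g\rangle|\big\rangle .
$$

The motion of the reference point adds at most $-\frac\alpha2|\langle g\rangle|+\alpha b$, and the noise adds $O(b)$. Since $|g_i|\ge\Psi(\xi_i)$ in the core,

$$
\text{drift of }V_1\le-\frac\alpha4\langle|g|\rangle+O(\eta+b)\le-\frac\alpha4V_1+O(\eta+b). \tag{17}
$$

For small $b$, (16) and (17) show that each $V_j\ge v_j/2$ has a strictly negative drift, as long as $V_1\le5v_1$ and $V_2\le5v_2$. Neither function depends on $\varepsilon$, and both vanish initially. Add the small corrections of Lemma 3(b) and apply Lemma 2. This proves (ii). ∎

**Sweeps.** The Lyapunov functions and levels used for (i) and (ii) depend continuously on $J$, uniformly in the state and in $N$. After the holding time of Lemma 2, each function is below $2v_j$. A small change of $J$ leaves it below $3v_j$, so the lemma applies again.

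**Proof of (iii).** Up to an error $O((1+J)/N)$ we may take $S$ to be a set of nodes. To see this, include each node at random, with probability equal to the fraction of its cell $((i-1)/N,i/N]$ that lies in $S$.

Let $\psi$ be smooth and compactly supported, with $\psi(u)=u$ for $|u|\le1$. Put

$$
U=N^{-2}\sum_{i\in S,\,j\notin S}\psi\big((\theta_i-\theta_j)/b\big).
$$

While the network is $\zeta'$-locked, $b$ times the drift of $U$ equals

$$
N^{-1}\sum_{i\in S}f_i^*-|S|\langle f^*\rangle+O\big((1+J)\zeta'+b\big).
$$

By (9), each link within the cluster supplies a total pull $1+o(1)$, and neither end receives less than $-o(1)$. Here $o(1)$ refers to $\zeta',b\to0$. The expression above is thus at least $\Xi(S)-J\Delta(S)-o(1)(1+J)\ge\zeta/2$.

Since $U$ is bounded independently of $b$, a drift of $\zeta/2b$ cannot last for unit time when $b$ is small. Lemma 3(b) and (11), applied to $-U$, give the probability bound. ∎

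### Scale-free and random networks

Suppose that links are placed independently with probabilities $d\kappa_{ij}/N$. By Bernstein's inequality, the first condition in (2) fails for a given pair $S,R$ with probability at most $2e^{-c\lambda^2dN}$. There are $4^N$ pairs, so the condition holds with probability tending to one as soon as $d$ exceeds a constant. Taking $R$ to be all nodes gives $\sum_i|k_i/d-w(s_i)|\le2\lambda N+O(1)$. Hence the choices $\nu_i=\pm k_i/d$ are close to $\nu=\pm w$.

**Corollary.** *Let $\kappa=w(s)w(s')/\langle w\rangle$, where $w$ is the quantile function of a density proportional to $w^{-\gamma}$ on $[1,W]$ and $\gamma>2$. This profile is strictly balanced if and only if $\langle w\rangle<2$, which holds for every $\gamma\ge3$ and finite $W$. For a strictly balanced profile with $\nu=w$,*

$$
J_b=\max\Big\{\frac{2(W-\langle w\rangle)}{\langle w\rangle},\ \frac{2(\langle w\rangle-1)}{2-\langle w\rangle}\Big\}. \tag{18}
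$$

*In particular, $J_b=W-1$ for $\gamma=3$.*

*Proof.* At fixed $|S|$, the set of highest degrees minimizes $\Delta$ and maximizes $\Xi$. Parametrize these sets by $q=\int_Sw/\langle w\rangle$, and write $|S|=\sigma(q)$. Then

$$
\Delta=\tfrac12\langle w\rangle(\sigma-q^2),\qquad \Xi=\langle w\rangle(q-\sigma),\qquad \sigma'=\langle w\rangle/w_q,
$$

where $w_q$ is the least degree in $S$. Since $w_q^{2-\gamma}$ is affine in $q$, $\sigma'$ is either convex or concave.

Both $\Delta$ and $J\Delta-\Xi$ vanish at $q=0$ and $q=1$, and each has a convex or concave derivative. Such a function is nonnegative exactly when its derivative is nonnegative at $0$ and nonpositive at $1$. If both inequalities are strict, it is at least a positive multiple of $q(1-q)$. Inserting $\sigma'(0)=\langle w\rangle/W$ and $\sigma'(1)=\langle w\rangle$ gives the criterion and (18). For $\gamma=3$ we have $\langle w\rangle=2W/(W+1)<2$, and the mean decreases with $\gamma$. ∎

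The case $\gamma=3$ includes BA networks from which an arbitrarily small fraction $W^{-2}$ of oldest nodes has been removed. Grow $n$ nodes, each sending $m$ independent preferential links, counted with multiplicity. For a set $S$ of retained nodes, let $v_t$ be its total degree at time $t$.

The conditional mean increment of $v_t$ is $m\mathbf 1_{t\in S}+v_{t-1}/2t$, up to a relative error that vanishes as $n\to\infty$. The fluctuations form a martingale with at most $mn$ steps, each bounded by one. Azuma's and Gronwall's inequalities give

$$
v_t=\sum_{i\in S,\,i\le t}m\sqrt{t/i}+O(\lambda mn),
$$

except with probability $2e^{-\lambda^2mn/2}$. By a second use of Azuma's inequality, the number of links between $S$ and $R$ is $\sum_{i\in S,\,j\in R}m/(2\sqrt{ij})+O(\lambda mn)$. For large fixed $m$, a union bound over $S$ and $R$ yields (2), after rescaling $\lambda$. The profile is the one with $\gamma=3$, and $d=m(1-1/W)$.

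Strict balance does not involve the frequencies. The hysteresis therefore persists for the negative correlation $\nu_i=-k_i/d$.

For ER networks, $\kappa=1$ and $\Delta(S)=|S|(1-|S|)/2$. Let the $\nu_i$ be the numbers $1/N,2/N,\dots,1$, assigned in any order, whether by degree or at random. Then $\max\Xi=|S|(1-|S|)/2$ at fixed $|S|$, and the theorem applies with $J_b=1$. The conditions found necessary at the parameters of Ref. [3] are thus not necessary in general.

### Degree mixing

Finally, we consider degree–degree correlations. The inequality $\Delta(S)<0$ means that the mean degree in $S$, multiplied by the fraction of its link ends that lead back into $S$, exceeds $\langle w\rangle$. Suppose that $\nu=w$ and that a set of hubs has this property. Then $\Xi(S)>0$ as well, and (iii) excludes locking for every $J\le1/b$.

For a broad degree distribution, a small amount of assortativity suffices. Take the $\gamma=3$ degree distribution. Suppose that each node sends at least a fraction $f$ of its links to nodes of at least half its own degree, and that $W\ge28/f$. Let $S=\{w>7/f\}$. The nodes with $w>14/f$ hold at least one third of the link ends of $S$. Hence

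$$
2e(S)\ge\frac f3\cdot\frac7f\,|S|>2|S|>\langle w\rangle|S| ,
$$

so $\Delta(S)<0$. This agrees qualitatively with the loss of hysteresis under weak assortative rewiring reported in Ref. [3].

## IV. Summary

We have proved that weakly coupled FHN relaxation oscillators near the excitability threshold show hysteresis between $r\approx0$ and $r\approx1$ on strictly balanced networks of large degree. Both states survive for times exponential in $N$, and the ratio between the ends of the coexistence window can be made arbitrarily large. The locking threshold is given by Eq. (4), and explicitly by Eq. (18) for power-law degrees. The result includes $\gamma\ge3$ and ER networks, where the annealed theory of degree-correlated Kuramoto oscillators predicts no hysteresis. It also shows how a rich club destroys the locked state.

Three questions remain open. The untruncated BA network has $\langle w\rangle=2$, exactly on the border of the criterion, and is not covered. We have not determined which state is reached when either branch is lost. The proof also gives no numerical bounds on how weak the coupling, or how large the degree, must be.
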